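\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Thin}{\mathrm{Thin}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\LA}{\mathcal A}
\newcommand{\LE}{\mathcal E}
\newcommand{\LH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\LV}{\mathcal V}

\title{Minimal cuts in critical percolation:\\ multipartite mutual information and exact logarithmic corrections}
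\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the decay of the mutual information, and of all its multipartite versions, in the minimal cut model of the measurement-induced entanglement transition. We work with critical site percolation on the triangular half-plane. For $k\ge2$ boundary sites at mutual distances of order $x$, the mean $k$-party information is asymptotic to
\[
(-1)^k\,k\,\Big(\frac{7\sqrt3}{2\pi}\log x\Big)^{k-1}
\]
times the probability that these sites are the only boundary sites of one open cluster. That probability is of order $x^{-2k}$. In particular, the mutual information of two spins is of order $x^{-4}\log x$, and so is not a pure power. We also describe the minimal cut in the configurations which dominate the mean.
\end{abstract}

\tableofcontents

\section{Introduction}

A chain of quantum spins which evolves under random gates and is measured at a positive rate undergoes a phase transition in its entanglement. Skinner, Ruhman~\&~Nahum~\cite{SRN} observed that for the zeroth R\'enyi (Hartley) entropy this is a problem in planar percolation. Each measurement breaks a bond of the circuit, and the entropy of a set of spins is the least number of unbroken bonds that separate it from the other spins. At the critical point, the entropy of an interval grows logarithmically. This part of the picture is well understood rigorously, through critical first-passage percolation~\cite{CCD,JY}.

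Our subject is the \emph{correlation} between distant spins, as measured by the mutual information and its $k$-party versions. These are alternating sums of minimal cuts in which almost everything cancels, and they are non-zero only on rare events. For two spins at distance $x$, the decay $x^{-4}$ was obtained in~\cite{SRN} from percolation exponents and supported by simulations. We show that this exponent is correct, but that the mean carries a logarithmic factor. For $k$ spins there are $k-1$ such factors, and we compute their coefficient exactly.

We set up the model in Section~\ref{sub:model} and state the asymptotics in Section~\ref{sub:main} (Theorem~\ref{thm:main}). In Section~\ref{sub:geom} we describe the dominant configurations (Theorem~\ref{thm:geom}) and explain the value of the constant.

\subsection{The minimal cut model}\label{sub:model}

Let $\HH$ be the set of sites of the triangular lattice with non-negative imaginary part. Its boundary row is $\Z$. We also regard the sites as faces of the hexagonal lattice. Under $\PP$, each site is open or closed with probability $1/2$, independently.

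\begin{definition}
Let $X\subset\Z$ be finite. A \emph{cut for $X$} is a set of open sites which meets every open path from $X$ to $\Z\setminus X$. The \emph{entropy} $S(X)$ is the least cardinality of a cut for $X$.
\end{definition}

By Menger's theorem, $S(X)$ is also the largest number of disjoint open paths from $X$ to $\Z\setminus X$. Clearly $S(X)\le|X|$.

\begin{definition}
The \emph{$k$-party information} of $X=\{a_1,\ldots,a_k\}\subset\Z$ is
\[
I_k(X):=\sum_{\emptyset\ne Y\subset X}(-1)^{|Y|+1}S(Y).
\]
We denote by $\Iso(X)$ the event that there is an open cluster $K$ with $K\cap\Z=X$.
\end{definition}

Thus $I_2(\{a,b\})=S(\{a\})+S(\{b\})-S(\{a,b\})\in\{0,1,2\}$ is the mutual information, and it equals $2$ exactly on $\Iso(\{a,b\})$.

\subsection{Decay of the $k$-party information}\label{sub:main}

Throughout, we fix $k\ge2$ and $\Lambda\ge k-1$, and we assume that
\begin{equation}\label{eq:sep}
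x\le|a_i-a_j|\le\Lambda x\qquad\text{for all }i\ne j .
\end{equation}
Limits are taken as $x\to\infty$, uniformly over such $X$. The constants in $\lesssim$ and $\asymp$ depend only on $k$ and $\Lambda$. We set
\[
\sigma:=\frac{7\sqrt3}{2\pi}=1.929\ldots
\]

\begin{theorem}\label{thm:main}
The $k$-party information has the following properties.
\begin{itemize}[leftmargin=4em]
\item[\textnormal{(ISO)}] $\PP[\Iso(X)]\asymp x^{-2k}$.
\item[\textnormal{(LOG)}] $\PP[I_k(X)=(-1)^k]=(k+o(1))\,(\sigma\log x)^{k-1}\,\PP[\Iso(X)]$.
\item[\textnormal{(REM)}] $\PP\big[I_k(X)\notin\{0,(-1)^k\}\big]\lesssim x^{-2k}(\log x)^{k-2}$.
\end{itemize}
Consequently,
\begin{equation}\label{eq:mean}
(-1)^k\,\E[I_k(X)]=(k+o(1))\,(\sigma\log x)^{k-1}\,\PP[\Iso(X)]\;\asymp\;\frac{(\log x)^{k-1}}{x^{2k}} .
\end{equation}
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:finish}. For two spins, it says that
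\[
\E[I_2]\asymp\frac{\log x}{x^4}\qquad\text{and}\qquad
\frac{\PP[I_2=1]}{\PP[I_2=2]}=\Big(\frac{7\sqrt3}{\pi}+o(1)\Big)\log x .
\]
So two distant spins with non-zero mutual information are typically \emph{not} isolated from the rest of the chain.

Let us compare this with earlier work.
\begin{itemize}[leftmargin=1em]
\item The minimal cut formula and the exponent $4$ are due to Skinner, Ruhman~\&~Nahum~\cite{SRN}. The mutual information of intervals was studied numerically in~\cite{LCLF}.

\item Allen~\&~Witczak-Krempa~\cite{AW} obtained the exponent $2k$ for $k$-party entanglement in a measurement-only circuit governed by percolation connectivities. Multipartite exponents for the von Neumann entropy, whose transition lies in another universality class, were measured in~\cite{LATMW}.

\item Nolin~\cite{Nol} proved that allowing a fixed number of defects on the arms of an arm event multiplies its probability by a power of the logarithm, up to constants. Our upper bound (Proposition~\ref{prop:apriori}) follows his argument. Camia~\&~Feng~\cite{CF} obtained logarithms in continuum correlation functions of percolation, also by a summation over scales.

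\item Jiang~\&~Yao~\cite{JY} computed the growth rate $\sqrt3/(2\pi)$ of the minimal cut from a boundary point. It is closely related to the expected number of crossing clusters found by Hongler~\&~Smirnov~\cite{HS}, which is one of our inputs.
\end{itemize}
To our knowledge, neither the order of magnitude in~\eqref{eq:mean} nor the constant has been derived before.

\begin{remark}
The brickwork circuit of~\cite{SRN} leads to bond percolation on the square lattice. We expect Theorem~\ref{thm:main} to hold there with the same $\sigma$, but we do not prove this. Our argument uses an exact color-switching identity, which is special to site percolation on a triangulation.
\end{remark}

\subsection{Geometry of the minimal cut}\label{sub:geom}

Given a cut $\Gamma$ for $X$, let $K(\Gamma)$ be the union of the open clusters meeting $X$ after the sites of $\Gamma$ have been closed. We call $\Gamma$ \emph{outermost} if $|\Gamma|=S(X)$ and $|K(\Gamma)|$ is maximal among the cuts of this cardinality. Such a cut exists almost surely, because all clusters are finite.

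\begin{theorem}\label{thm:geom}
Condition on $I_k(X)\ne0$. With probability tending to one, the outermost cut is unique and has the form $\{v_i\colon i\ne l\}$ for some $l\in\{1,\ldots,k\}$, where $|v_i-a_i|<x/4$. Moreover, $l$ and the $k-1$ ratios $\log|v_i-a_i|/\log x$ converge jointly in law to independent variables, uniform on $\{1,\ldots,k\}$ and on $[0,1]$, respectively.
\end{theorem}

The proof turns each cut site into a \emph{count} of interfaces. Closing the outermost cut typically gives a configuration in $\Iso(X)$, and this map is essentially invertible. By color switching, the expected number of ways to reopen a site near $a_i$ equals the expected number of sites at which an interface from $\Z$ reaches the outer boundary of the isolated cluster. This explains the constant:
\[
\sigma=2\times7\times\frac{\sqrt3}{4\pi}.
\]
The cluster has two sides. On each side, the region between the cluster and $\Z$ has conformal length about $7\log x$. Finally, there are $\sqrt3/(4\pi)$ interfaces of a given orientation per unit of conformal length.

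\paragraph*{Outline of this article.}
Section~\ref{sec:cuts} contains the algebraic properties of $S$ and the arm estimates, which give (ISO) and (REM). In Section~\ref{sec:outlets}, we reduce (LOG) to the count of interfaces. We evaluate this count in Section~\ref{sec:count} and prove both theorems in Section~\ref{sec:finish}. The only use of conformal invariance is in Appendix~\ref{app}.

\section{Cut functions and arm events}\label{sec:cuts}

The goal of this section is to show that $I_k(X)\ne0$ forces three arms at each site of $X$, on all but boundedly many scales.

\subsection{Consequences of submodularity}

The function $S$ is submodular:
\begin{equation}\label{eq:sub}
S(Y\cup Y')+S(Y\cap Y')\le S(Y)+S(Y').
\end{equation}
To see this, replace each site $v$ by an arc $v^-\to v^+$ of capacity $\one\{v\text{ is open}\}$. Add arcs of infinite capacity $u^+\to v^-$ for adjacent sites $u,v$, and $a^+\to t_a\to a^-$ for $a\in\Z$. Then $S(Y)$ is the least capacity of the arcs leaving a vertex set $U$ with $\{a\colon t_a\in U\}=Y$. The capacity is submodular in $U$, and~\eqref{eq:sub} follows.

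We say that $X$ is \emph{saturated}, and denote this event by $\Sat(X)$, if
\[
S(X)=k-1\qquad\text{and}\qquad S(X\setminus\{a\})=k-1\quad\text{for all }a\in X .
\]

\begin{lemma}\label{lem:alg}
\begin{enumerate}[leftmargin=2em]
\item If $S(X)\ge S(X_1)+S(X_2)$ for some partition of $X$ into non-empty sets $X_1,X_2$, then $I_k(X)=0$.
\item If $S(X)=k$, then $I_k(X)=0$. If $S(X)=k-1$, then $I_k(X)=(-1)^k\one_{\Sat(X)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Y_1\subset X_1$ and $Y_2\subset X_2$, the quantity $S(Y_1)+S(Y_2)-S(Y_1\cup Y_2)$ is non-negative and non-decreasing in each argument, by~\eqref{eq:sub}. Under the hypothesis of Item~1, it therefore vanishes identically. Then $S(Y)=S(Y\cap X_1)+S(Y\cap X_2)$ for all $Y\subset X$, and the alternating sum of each term is zero.

The function $f(Y)=|Y|-S(Y)$ is non-negative, non-decreasing and supermodular, and $I_k(X)=\sum_{Y\subset X}(-1)^{|Y|}f(Y)$. If $S(X)=k$, then $f\equiv0$. If $S(X)=k-1$, then $f$ takes values in $\{0,1\}$, and the family $\{f=1\}$ is closed under intersections by supermodularity. Hence $f(Y)=\one\{Y\supset Y_0\}$ for some $Y_0\subset X$, so $I_k(X)=(-1)^k\one\{Y_0=X\}$. Finally, $Y_0=X$ means that $X$ is saturated.
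\end{proof}

\subsection{Arm estimates}

For $a\in\Z$, write $A_a(r,R)=\{z\in\HH\colon r\le|z-a|\le R\}$. An \emph{arm} of this half-annulus is a monochromatic path joining its two circular sides. Let $H_j^a(r,R)$ be the event that there are $j$ disjoint arms, of any colors. Radii are understood up to bounded additive errors, which affect none of the estimates.

We use the following standard facts; see~\cite[Sections~4--5]{Nol} and~\cite{ADA}. Here $c\in(0,1)$ is an absolute constant.
\begin{itemize}[leftmargin=4em]
\item[(DUAL)] If an open cluster of a half-annulus crosses it and does not touch $\Z$, then there is a closed arm on each side of it.
\item[(HALF)] $\PP[H_3^a(r,R)]\asymp(r/R)^2$ and $\PP[H_4^a(r,R)]\lesssim(r/R)^{2+c}$.
\item[(BULK)] The probability that $j$ disjoint monochromatic paths, not all of the same color, join the neighbors of a site to distance $R$ is $\lesssim R^{-2}$ for $j=5$, and $\lesssim R^{-2-c}$ for $j=6$.
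\end{itemize}

We fix the scales
\[
n=x/4,\qquad \lambda=e^{\sqrt{\log n}},\qquad r_1=n/\lambda^3,\quad r_2=n/\lambda^2,\quad r_3=n/\lambda .
\]
For $a\in X$, let $D_a$ be the half-disc of radius $n$ around $a$. These half-discs are disjoint. We call $\LV_a=A_a(\lambda,r_1)$ the \emph{window}, $A_a(r_2,r_3)$ and $A_a(r_3,n)$ the \emph{outer annuli}, and $A_a(e^m,e^{m+1})$ the \emph{$m$-th shell} of $a$.

For a set $J$ of at most $k+1$ integers, consider the shells with $2\le m\le\log n-2$ and $\mathrm{dist}(m,J)>2$. Let $\LH_a(J)$ be the event that every maximal union of consecutive such shells has three disjoint arms. Independence and (HALF) give
\begin{equation}\label{eq:HJ}
\PP[\LH_a(J)]\lesssim n^{-2},\qquad
\PP[\LH_a(J)\cap H_4^a(r,R)]\lesssim n^{-2}(r/R)^c\quad\text{for }\lambda\le r\le R\le n .
\end{equation}

\begin{definition}\label{def:pt}
Let $v\in\LV_a$. Write $d=|v-a|$ and $h=\operatorname{Im}v$, and let $\bar v$ be a site of $\Z$ nearest to $v$. For $j\in\{5,6\}$, we call $v$ a \emph{$j$-point} if
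\begin{enumerate}[label=(\roman*),leftmargin=3em]
\item $j$ disjoint monochromatic paths, not all of the same color, join the neighbors of $v$ to distance $\min(h,d/2)$; and
\item $H_3^{\bar v}(2h+2,d/2)$ occurs.
\end{enumerate}
Condition (i) is void if $h<2$, and (ii) is void if $2h+2\ge d/2$.
\end{definition}

Conditions (i) and (ii) are independent. Hence $v$ is a $5$-point with probability $\lesssim d^{-2}$, and a $6$-point with probability $\lesssim(1+h)^{-c}d^{-2}$. Summing over the $m$-th shell, we get
\begin{equation}\label{eq:pts}
\E\big[\#\{\text{$5$-points with }h\le\delta e^m\}\big]\lesssim\delta\quad\text{if }\delta e^m\ge1,
\qquad \E\big[\#\{\text{$6$-points}\}\big]\lesssim e^{-cm}.
\end{equation}
These counts depend only on the shells $m-2,\ldots,m+2$, so they are independent of $\LH_a(J\cup\{m\})$, an event which contains $\LH_a(J)$. Summing over $m$ gives, for $|J|\le k$,
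\begin{equation}\label{eq:six}
\PP[\LH_a(J)\text{ holds and }\LV_a\text{ contains a $6$-point}]\lesssim n^{-2}\lambda^{-c}.
\end{equation}

\subsection{A priori bounds}

\begin{lemma}\label{lem:arms}
Suppose that $I_k(X)\ne0$, and let $\Gamma$ be a cut for $X$ with $|\Gamma|=S(X)$. If $a\in X$, $3\le r<R\le n$ and $\Gamma\cap A_a(r-2,R+2)=\emptyset$, then $H_3^a(r,R)$ occurs.
\end{lemma}

\begin{proof}
Write $K=K(\Gamma)$, and let $\Gamma_{\rm in}$ and $\Gamma_{\rm out}$ be the parts of $\Gamma$ inside and outside the half-annulus. Suppose that $K$ does not cross it.

Then the component of $K$ containing $a$, if there is one, stays within distance $R$ of $a$. So the first site of $\Gamma$ on an open path from $a$ lies in $\Gamma_{\rm in}$, and every open path from $a$ to $\Z\setminus\{a\}$ meets $\Gamma$. Thus $\Gamma_{\rm in}$ is a cut for $\{a\}$. In the same way, $\Gamma_{\rm out}$ is a cut for $X\setminus\{a\}$. This contradicts Item~1 of Lemma~\ref{lem:alg}.

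Hence $K$ crosses the half-annulus. Since $K\cap\Z\subset X$, the claim follows from (DUAL).
\end{proof}

Define the \emph{position} of a site $v\in D_a$ to be the pair $(a,\lfloor\log\max(1,|v-a|)\rfloor)$. All sites outside the half-discs share one further position. There are $\lesssim\log x$ positions. By Lemma~\ref{lem:arms}, if $I_k(X)\ne0$ and $J_a$ is the set of those $m$ for which a minimal cut $\Gamma$ has a site in position $(a,m)$, then
\begin{equation}\label{eq:pos}
\text{the event }\bigcap_{a\in X}\LH_a(J_a)\text{ occurs.}
\end{equation}

\begin{proposition}\label{prop:apriori}
For $0\le s\le k-1$, we have $\PP[I_k(X)\ne0,\ S(X)=s]\lesssim x^{-2k}(\log x)^s$. Moreover, $\PP[\Iso(X)]\asymp x^{-2k}$.
\end{proposition}

\begin{proof}
For the first claim, sum over the positions of the $s$ cut sites, and use~\eqref{eq:pos}, \eqref{eq:HJ} and the independence of the half-discs. By (DUAL), $\Iso(X)\subset\bigcap_a\LH_a(\emptyset)$, which gives the upper bound on $\PP[\Iso(X)]$.

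The lower bound is the usual gluing construction. Label $X$ so that $a_1<\cdots<a_k$. By (HALF) and arm separation~\cite[Section~4]{Nol}, the following has probability $\gtrsim n^{-2}$ in each $D_a$: there are closed, open and closed arms starting from $a-1$, $a$ and $a+1$, which are well separated at distance $n$ and land on prescribed arcs. Outside the half-discs, use disjoint corridors to make three kinds of connections:
\begin{itemize}[leftmargin=2em]
\item join the open arms to each other;
\item join the closed arm from $a_i+1$ to the closed arm from $a_{i+1}-1$, for $i<k$;
\item join the closed arm from $a_k+1$ to the closed arm from $a_1-1$, around the open connections.
\end{itemize}
By~\eqref{eq:sep}, the Russo--Seymour--Welsh (RSW) estimates and the FKG inequality for locally monotone events~\cite[Section~4]{Nol}, this costs a constant factor. The resulting event implies $\Iso(X)$.
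\end{proof}

\section{From minimal cuts to interfaces}\label{sec:outlets}

In this section, we express $\PP[\Sat(X)]$ as an expectation on $\Iso(X)$.
\begin{itemize}[leftmargin=2em]
\item In Section~\ref{sub:switch}, we define \emph{outlets} and \emph{contacts}, and show that they have the same conditional intensity.
\item In Section~\ref{sub:open}, we show that opening $k-1$ outlets produces a saturated configuration, injectively.
\item In Section~\ref{sub:close}, we show that almost all saturated configurations arise in this way.
\end{itemize}

\subsection{Outlets, contacts and color switching}\label{sub:switch}

Fix $a\in X$. Let $K_a$ be the open cluster of $a$ in $D_a$, and let $\partial K_a$ be the set of sites of $\HH\setminus K_a$ adjacent to it. Let $\LA_a$ be the event that $K_a$ reaches the circular side of $D_a$ and $K_a\cap\Z=\{a\}$. By (DUAL), $\LA_a\subset\LH_a(\emptyset)$. Set
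\[
W_a:=\{z\in\HH\colon|z-a|<r_3-1\}\setminus(K_a\cup\partial K_a).
\]
An \emph{interface} in a set $W$ of sites is a path on the hexagonal lattice, each edge of which has an open site of $W$ on its left and a closed site of $W$ on its right. An interface \emph{from $\Z$} starts on the lower boundary of the row $\Z$.

\begin{definition}
On $\LA_a$, let $v\in\partial K_a\cap\LV_a$ with $v\notin\Z$.
\begin{itemize}[leftmargin=2em]
\item We call $v$ an \emph{outlet} if there are two disjoint open paths in $W_a$ from neighbors of $v$ to $\Z$. We call such paths the \emph{exits} of $v$.
\item We call $v$ a \emph{contact} if there is an interface in $W_a$ from $\Z$ to a vertex of the hexagon $v$.
\end{itemize}
Let $N_a$ and $M_a$ be the numbers of outlets and contacts. They depend only on the configuration in $D_a$.
\end{definition}

The next lemma is an instance of the color-switching argument of~\cite{ADA,Smi}.

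\begin{lemma}\label{lem:switch}
Fix a value of $K_a$ compatible with $\LA_a$, and sample critical percolation in $W_a$. Each $v$ as above has the same probability of being an outlet as of being a contact.
\end{lemma}

\begin{proof}
The set $F=\HH\setminus(W_a\cup\{v\})$ is connected and unbounded. Indeed, $K_a$ reaches distance $n$, and each site of $\partial K_a$ is adjacent to $K_a$. Consequently, no site of $F$ is enclosed by a circuit in $W_a\cup\{v\}$, or by a path in $W_a\cup\{v\}$ with both ends on $\Z$.

This has two consequences. First, each component of $W_a$ is simply connected and meets $\Z$ in an interval, or not at all. Second, suppose that two neighbors of $v$ are both joined to $\Z$ in $W_a$. Their paths, together with $v$, contain a circuit or a path of the above kind through $v$. So one of the two arcs of neighbors of $v$ between them lies entirely in $W_a$.

Hence at most one component of $W_a$ is adjacent to $v$ and meets $\Z$. If there is none, both probabilities are zero. Otherwise, this component is a lattice quadrilateral with one side along $\Z$ and the opposite side along $v$. The site $v$ is an outlet if and only if there are two disjoint open crossings between these sides. It is a contact if and only if there is an open crossing with a closed crossing to its right. Explore the leftmost open crossing and switch all colors to its right. This is a measure-preserving bijection between the two events.
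\end{proof}

\subsection{Opening outlets}\label{sub:open}

Let $\Thin(X)$ be the event that $\Iso(X)$ holds and that the cluster $K$ of $X$ does not contain two disjoint crossings of any of the $2k$ outer annuli. This event is determined by $K$. Two such crossings would give four arms by (DUAL), so~\eqref{eq:HJ} implies
\begin{equation}\label{eq:thin}
\PP[\Iso(X)\setminus\Thin(X)]\lesssim x^{-2k}\lambda^{-c}.
\end{equation}
On $\Thin(X)$, a simple path in $K$ cannot cross an outer annulus and come back. In particular, $K$ and $K_a$ coincide within distance $r_3$ of $a$, and $W_a$ is disjoint from $K$ and from its neighbors.

We call $(\omega,\Gamma)$ an \emph{admissible pair} if $\omega\in\Thin(X)$ and $\Gamma=\{v_i\colon i\ne l\}$ for some $l$, where $v_i$ is an outlet at $a_i$ in $\omega$. Let $\omega^\Gamma$ be the configuration obtained by opening the sites of $\Gamma$.

\begin{lemma}\label{lem:open}
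The map $(\omega,\Gamma)\mapsto\omega^\Gamma$ is injective on admissible pairs, and its image lies in $\Sat(X)$.
\end{lemma}

\begin{proof}
For $i\ne l$, form a path $\pi_i$ as follows. Start with a simple path in $K$ from $a_i$ to a neighbor of $v_i$, pass through $v_i$, and then follow an exit of $v_i$. The first part cannot cross $A_{a_i}(r_2,r_3)$ and come back, so all of $\pi_i$ lies within distance $r_3$ of $a_i$.

The paths $\pi_i$ are disjoint and open in $\omega^\Gamma$, and $\Gamma$ is a cut for $X$. Hence $S(X)=k-1$ and $S(X\setminus\{a_l\})=k-1$ in $\omega^\Gamma$. For $j\ne l$, replace $\pi_j$ by a simple path in $K$ from $a_l$ to $a_j$. For $i\notin\{j,l\}$, this path cannot cross $A_{a_i}(r_3,n)$ and come back, so it avoids $\pi_i$. Thus $S(X\setminus\{a_j\})=k-1$, and $\omega^\Gamma\in\Sat(X)$.

Now let $(\tilde\omega,\tilde\Gamma)$ be an admissible pair with the same image, and let $\tilde K$ be its cluster. There are two versions of $\pi_i$, one for each exit. Both meet the cut $\tilde\Gamma$, which has at most one site in $D_{a_i}$. This site $\tilde v_i$ therefore lies on their common part, so $\tilde v_i\in K\cup\{v_i\}$. In particular, $\tilde\Gamma$ omits the same index $l$. By symmetry, $v_i\in\tilde K\cup\{\tilde v_i\}$.

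Suppose that $\tilde v_i\ne v_i$. Then $\tilde v_i\in K$, so the exits of $v_i$ avoid $\tilde\Gamma$ and are open in $\tilde\omega$. They join $v_i\in\tilde K$ to $\Z\setminus X$, which contradicts $\tilde\omega\in\Iso(X)$. Hence $\tilde\Gamma=\Gamma$ and $\tilde\omega=\omega$.
\end{proof}

\subsection{Closing the outermost cut}\label{sub:close}

\begin{lemma}\label{lem:close}
Outside a subset of $\Sat(X)$ of probability $\lesssim x^{-2k}(\log x)^{k-3/2}$, the following holds for $\omega'\in\Sat(X)$. If $\Gamma$ is any outermost cut in $\omega'$ and $\omega$ is obtained by closing it, then $(\omega,\Gamma)$ is admissible.
\end{lemma}

\begin{proof}
We discard the configurations $\omega'$ which violate one of the following conditions.
\begin{itemize}[leftmargin=4em]
\item[(T1)] Every minimal cut for $X$ is contained in the union of the windows.
\item[(T2)] No outer annulus has four disjoint arms.
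\item[(T3)] No window contains a $6$-point.
\end{itemize}
We bound their probability by summing over the positions of $k-1$ cut sites, using~\eqref{eq:pos}. If (T1) fails, then one of these sites is in one of $\lesssim\sqrt{\log x}$ positions, which gives the bound $x^{-2k}(\log x)^{k-3/2}$. If (T2) or (T3) fails, then~\eqref{eq:HJ} and~\eqref{eq:six} give the smaller bound $x^{-2k}(\log x)^{k-1}\lambda^{-c}$.

Assume (T1)--(T3), and write $K=K(\Gamma)$. By (T2) and (DUAL), $K$ does not contain two disjoint crossings of any outer annulus.

\smallskip
\textbf{Each window contains at most one site of $\Gamma$.}
Suppose that $\LV_a$ contains two. By Menger's theorem, a single site $z\in K$ meets all crossings of $A_a(r_2,r_3)$ in $K$. Consider an open path from $X\setminus\{a\}$ to its complement in $\Z$ which avoids $\Gamma\setminus\LV_a$. It must reach $a$ or $\Gamma\cap\LV_a$. Until then it stays in $K$, so it passes through $z$. Therefore $(\Gamma\setminus\LV_a)\cup\{z\}$ is a cut for $X\setminus\{a\}$ with at most $k-2$ sites, contradicting saturation. Hence $\Gamma=\{v_i\colon i\ne l\}$ for some $l$, with $v_i\in\LV_{a_i}$.

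\smallskip
\textbf{The set $K$ is connected.}
Let $v\in\Gamma$, and use the notation of Definition~\ref{def:pt}. By minimality, some simple open path from $X$ to $\Z\setminus X$ meets $\Gamma$ only at $v$. So $v$ is adjacent to a component of $K$. This component contains a site of $X$ and has no other site on $\Z$. By (DUAL), condition (ii) of Definition~\ref{def:pt} holds at $v$. Hence $v\notin\Z$ by (T3), and $v$ is also adjacent to an $\omega$-open cluster which reaches $\Z\setminus X$.

If $v$ were adjacent to two components of $K$, it would be adjacent to three distinct $\omega$-open clusters which reach distance $\min(h,d/2)$. With the closed arms separating them, this would make $v$ a $6$-point. So each site of $\Gamma$ is adjacent to exactly one component of $K$.

All sites of $X$ are open, by Item~1 of Lemma~\ref{lem:alg}, and so they lie in $K$. If $K$ were disconnected, then $\Gamma$ would split into cuts for the two parts of a partition of $X$, again contradicting that item. Hence $\omega\in\Iso(X)$, and so $\omega\in\Thin(X)$.

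\smallskip
\textbf{Each $v=v_i$ is an outlet.}
Let $G$ be the set of $\omega$-open sites outside $K$. Suppose that $G$ does not contain two disjoint paths from neighbors of $v$ to $\Z$. By Menger's theorem, a single site $u\in G$ meets all such paths. A simple $\omega'$-open path from $X$ to $\Z\setminus X$ which avoids $\Gamma\setminus\{v\}$ passes through $v$ and then stays in $G$. So $\Gamma'=(\Gamma\setminus\{v\})\cup\{u\}$ is a cut for $X$. But $K(\Gamma')\supset K\cup\{v\}$, which contradicts the choice of $\Gamma$.

Hence there are two such paths. They avoid $K$ and its neighbors. They cannot cross $A_{a_i}(r_2,r_3)$, since together with a crossing in $K$ and two closed arms this would violate (T2). So they lie in $W_{a_i}$.
\end{proof}

\begin{proposition}\label{prop:red}
We have
\[
\PP[\Sat(X)]=\sum_{l=1}^k\E\Big[\one_{\Thin(X)}\prod_{i\ne l}M_{a_i}\Big]+O\big(x^{-2k}(\log x)^{k-3/2}\big).
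\]
\end{proposition}

\begin{proof}
Switching the colors of a fixed finite set of sites preserves $\PP$. Summing over $\Gamma$, Lemmas~\ref{lem:open} and~\ref{lem:close} give the formula with $N_{a_i}$ in place of $M_{a_i}$. On $\Thin(X)$ and conditionally on $K$, the sets $W_{a_i}$ carry independent critical percolations. By Lemma~\ref{lem:switch},
\[
\E\Big[\prod_{i\ne l}N_{a_i}\,\Big|\,K\Big]=\prod_{i\ne l}\E[N_{a_i}\,|\,K]=\prod_{i\ne l}\E[M_{a_i}\,|\,K]=\E\Big[\prod_{i\ne l}M_{a_i}\,\Big|\,K\Big].\qedhere
\]
\end{proof}

\section{Counting contacts}\label{sec:count}

In this section, we fix $a\in X$ and prove a law of large numbers for $M_a$. Write
\[
\PP^*[\,\cdot\,]=n^2\,\PP[\,\cdot\cap\LA_a],
\]
and let $\E^*$ be the corresponding integral. By~\eqref{eq:HJ}, the measure $\PP^*$ has bounded mass. For $0\le\alpha<\beta\le1$, let $M_a^{\alpha,\beta}$ be the number of contacts in $A_a(n^\alpha,n^\beta)$, so that $M_a=M_a^{0,1}$.

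\begin{proposition}\label{prop:leg}
We have $\E^*\big|M_a^{\alpha,\beta}-(\beta-\alpha)\sigma\log n\big|=o(\log n)$.
\end{proposition}

The proof treats one block of scales at a time. We pass from $\PP$ to $\PP^*$ with the following bound. If $\Xi\ge0$ depends only on the sites of $A_a(r,R)\subset D_a$, then (HALF), applied inside and outside this half-annulus, gives
\begin{equation}\label{eq:dom}
\E^*[\Xi]\lesssim(R/r)^2\,\E[\Xi].
\end{equation}

\subsection{Uniform integrability}

\begin{lemma}\label{lem:five}
On $\LA_a$, every contact is a $5$-point. A contact reached by two different interfaces from $\Z$ in $W_a$ is a $6$-point, and so is every site of $\partial K_a\cap\Z\cap\LV_a$.
\end{lemma}

\begin{proof}
Let $v\in\partial K_a\cap\LV_a$. The cluster $K_a$ joins a neighbor of $v$ to $a$ and does not touch $\Z\setminus\{a\}$. So condition (ii) of Definition~\ref{def:pt} holds by (DUAL). This proves the last claim.

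Let $v$ be a contact, and consider the punctured disc of radius $\min(h,d/2)$ around $v$. It is crossed by $K_a$. It is also crossed by an open path and a closed path in $W_a$, which run along the interface. The two sectors between the two open crossings each contain a closed crossing made of sites of $\partial K_a$. This gives five disjoint paths.

If there are two interfaces, they lie in the same simply connected component of $W_a$, by the proof of Lemma~\ref{lem:switch}. Their open sides are separated by the closed side of one of them. This gives a sixth path.
\end{proof}

\begin{lemma}\label{lem:UI}
Let $M^{(m)}$ be the number of contacts in the $m$-th shell. For each $\delta\in(0,1/10)$, there is a constant $C_\delta$ such that, for all large $n$, all $m$ and all events $E$,
\[
\E^*[M^{(m)}\one_E]\lesssim\delta+C_\delta\,\PP^*[E]^{1/2}.
\]
In particular, $\E^*[M^{(m)}]\lesssim1$.
\end{lemma}

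\begin{proof}
Choose an interface for each contact; these interfaces are edge-disjoint. If the interface has diameter less than $\delta e^m$, then the contact is a $5$-point of height at most $\delta e^m$. By~\eqref{eq:pts} and~\eqref{eq:dom}, such contacts contribute $\lesssim\delta$.

Each of the other interfaces crosses an annulus with radii $\delta e^m/8$ and $\delta e^m/4$, centered at a point of a fixed net of the shell. The size of the net depends only on $\delta$. If $j$ disjoint interfaces cross such an annulus, then it has at least $\lfloor j/2\rfloor$ disjoint open crossings. By RSW and the BK inequality, the number of disjoint open crossings has an exponential tail, uniformly in $m$. By~\eqref{eq:dom}, the number of these contacts thus has second moment under $\PP^*$ bounded in terms of $\delta$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{A block of scales}

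Let $T$ be a large integer and let $B=A_a(e^m,e^{m+T})\subset\LV_a$. We order the arms of $B$ from left to right, and define successively:
\begin{itemize}[leftmargin=2em]
\item $\gamma_1$, the leftmost closed arm;
\item $\gamma_2$, the leftmost open arm to the right of $\gamma_1$;
\item $\gamma_3$, the leftmost closed arm to the right of $\gamma_2$.
\end{itemize}
Let $\LE$ be the event that all three exist. By (DUAL), $\LA_a\subset\LE$. On $\LE$, let $Q$ be the part of $B$ to the right of $\gamma_3$, and let $Y^+$ be the number of interfaces in $Q$ from $\Z$ to $\gamma_3$. Define $Y^-$ in the same way, starting from the right and counting on the left.

The following is our input from conformal invariance. It is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:block}
For every $\varepsilon>0$,
\[
\lim_{T\to\infty}\ \limsup_{m\to\infty}\ e^{2T}\,\PP\big[\LE\cap\{|Y^+-\sigma T/2|>\varepsilon T\}\big]=0 .
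\]
\end{proposition}

The same statement holds for $Y^-$. Indeed, reflection reverses the orientation of the interfaces, and the numbers of crossing interfaces of the two orientations differ by at most one.

Put $w=\lceil\sqrt T\rceil$. At each end of $B$, mark two consecutive half-annuli of $w$ shells each. We call these four half-annuli the \emph{buffers}. We say that $B$ is \emph{clean} if no buffer has four disjoint arms and $\LV_a$ contains no $6$-point. By~\eqref{eq:HJ} and~\eqref{eq:six},
\begin{equation}\label{eq:clean}
\PP^*[B\text{ is not clean}]\lesssim e^{-cw}+\lambda^{-c}.
\end{equation}
Let $M^B$ be the number of contacts in $B$, and let $M^{\rm buf}$ be the number of contacts in the buffers.

\begin{lemma}\label{lem:compare}
If $\LA_a$ holds and $B$ is clean, then $0\le M^B-Y^+-Y^-\le M^{\rm buf}$.
\end{lemma}

\begin{proof}
We compare $Y^+$ with the contacts whose interface starts to the right of $a$. The left side is handled in the same way.

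The cluster $K_a$ contains an arm of $B$, with closed arms on both sides. If $\gamma_2$ were disjoint from $K_a$, there would be four disjoint arms. So $\gamma_2\subset K_a$. Since $\gamma_3$ is leftmost, each of its sites is adjacent to the open cluster of $\gamma_2$ in $B$. Hence $\gamma_3\subset\partial K_a$.

Next, an open path from a site of $K_a\cap Q$ to $a$ cannot cross $\gamma_3$, so it leaves $Q$ through a circular side of $B$. Such a path cannot cross a buffer within $Q$, as it would be a fourth arm. Therefore $K_a\cap Q$ is contained in the two extreme buffers.

By Lemma~\ref{lem:five}, all sites of $\Z\cap B$ lie in $W_a$. Follow an interface counted by $Y^+$ until it first touches a site of $\partial K_a$. This happens at the latest on $\gamma_3$, and until then the interface runs in $W_a$. So it ends at a contact in $B$. By Lemma~\ref{lem:five}, different interfaces give different contacts. This proves the lower bound.

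Conversely, let $v\in B$ be a contact outside the buffers, whose interface starts to the right of $a$. This interface cannot cross a buffer, since its open side would be a fourth arm. It also avoids $\gamma_3\subset\partial K_a$, so it lies in $Q$. If $v$ were in $Q$, its neighbor in $K_a$ would be in $Q$ as well, which we have excluded. Thus $v\in\gamma_3$, and the interface is counted by $Y^+$. This proves the upper bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:leg}]
Fix $\varepsilon\in(0,1/10)$. Let $E$ be the event that $B$ is not clean, or that $|Y^+-\sigma T/2|>\varepsilon T$, or that $|Y^--\sigma T/2|>\varepsilon T$. Note that $m\ge\log\lambda\to\infty$. By~\eqref{eq:dom}, Proposition~\ref{prop:block} and~\eqref{eq:clean}, $\PP^*[E]$ tends to zero as $n\to\infty$ and then $T\to\infty$, uniformly over the blocks in $\LV_a$.

Use Lemma~\ref{lem:compare} on the complement of $E$, and Lemma~\ref{lem:UI} with $\delta=\varepsilon$ on $E$. This gives
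\[
\E^*|M^B-\sigma T|\lesssim\varepsilon T+w+T\big(C_\varepsilon\PP^*[E]^{1/2}+\PP^*[E]\big).
\]
The right-hand side is $\lesssim\varepsilon T$ if $T$ is fixed large enough and $n$ is large.

Now divide $\LV_a\cap A_a(n^\alpha,n^\beta)$ into $(\beta-\alpha+o(1))T^{-1}\log n$ blocks and $O(T)$ remaining shells. By Lemma~\ref{lem:UI}, the remaining shells contribute $O(T)$. Summing over the blocks, we obtain
\[
\limsup_{n\to\infty}\frac{1}{\log n}\,\E^*\big|M_a^{\alpha,\beta}-(\beta-\alpha)\sigma\log n\big|\lesssim\varepsilon .
\]
Since $\varepsilon$ is arbitrary, the claim follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:geom}}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Property (ISO) is part of Proposition~\ref{prop:apriori}. By that proposition and Lemma~\ref{lem:alg},
\begin{equation}\label{eq:rest}
\PP\big[\{I_k(X)\ne0\}\setminus\Sat(X)\big]\lesssim x^{-2k}(\log x)^{k-2},
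\end{equation}
while $I_k(X)=(-1)^k$ on $\Sat(X)$. This gives (REM).

We have $\Thin(X)\subset\bigcap_i\LA_{a_i}$, and the configurations in the half-discs are independent. Write $M_{a_i}=\sigma\log n+(M_{a_i}-\sigma\log n)$ and expand the product. Proposition~\ref{prop:leg} and the bound $\PP[\LA_{a_i}]\lesssim n^{-2}$ then give, for each $l$,
\begin{equation}\label{eq:prod}
\E\Big[\one_{\Thin(X)}\Big|\prod_{i\ne l}M_{a_i}-(\sigma\log n)^{k-1}\Big|\Big]=o\big(x^{-2k}(\log x)^{k-1}\big).
\end{equation}
By~\eqref{eq:thin} and (ISO), $\PP[\Thin(X)]=(1+o(1))\PP[\Iso(X)]$. So Proposition~\ref{prop:red} yields
\[
\PP[\Sat(X)]=(k+o(1))(\sigma\log x)^{k-1}\,\PP[\Iso(X)].
\]
Together with~\eqref{eq:rest}, this proves (LOG). Finally, \eqref{eq:mean} follows because $|I_k(X)|\le k2^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
By~\eqref{eq:rest}, (LOG) and Lemma~\ref{lem:close}, with conditional probability tending to one every outermost cut comes from an admissible pair. The cut is then unique by Lemma~\ref{lem:open}, and it has the stated form.

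Fix $l$ and intervals $[\alpha_i,\beta_i]\subset[0,1]$ for $i\ne l$. Repeat the proofs of Proposition~\ref{prop:red} and~\eqref{eq:prod}, counting only the outlets and contacts in $A_{a_i}(n^{\alpha_i},n^{\beta_i})$. We find that the probability that $I_k(X)\ne0$, that the omitted index is $l$, and that $v_i\in A_{a_i}(n^{\alpha_i},n^{\beta_i})$ for all $i\ne l$, equals
\[
\Big(\prod_{i\ne l}(\beta_i-\alpha_i)+o(1)\Big)(\sigma\log x)^{k-1}\,\PP[\Iso(X)].
\]
Dividing by $\PP[I_k(X)\ne0]$ gives the claim.
\end{proof}

\appendix
\section{Three successive crossings: proof of Proposition~\ref{prop:block}}\label{app}

We say that a quadrilateral has \emph{length} $L$ if it is conformally equivalent to the rectangle $(0,L)\times(0,\pi)$, with the sides of length $\pi$ as its two ends. The block $B$, rescaled by $e^{-m}$, converges to a quadrilateral of length $T$.

\subsection{Known results}

Realize a quadrilateral of length $L$ as the upper half-plane with ends $[z,1]$ and $(-\infty,0]$, where $0<z<1$. With $y=1-z$, we have $L=\log(1/y)+O(1)$. Run chordal $\SLE_6$ from $z$ to $\infty$, with hulls $\mathcal K_t$, Loewner maps $g_t$ and driving function $\xi_t$. Let $\tau_0$ and $\tau_1$ be the swallowing times of $0$ and $1$.

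On $\{\tau_0<\tau_1\}$, let $\LL_1$ be the length of the complement of $\mathcal K_{\tau_0}$, whose ends are the remaining parts of the original ends. Otherwise set $\LL_1=\infty$. Iterating this step defines a non-decreasing Markov chain $(\LL_j)_{j\ge0}$ with $\LL_0=L$. We denote its law by $\PP_L$, and put
\[
u(b)=b+\frac{1+\sqrt{1+24b}}6 .
\]
We use three results.

\begin{itemize}[leftmargin=4em]
\item[(LIM)] Consider lattice quadrilaterals converging to a quadrilateral of length $L$, as the mesh tends to zero. Explore successive leftmost crossings, of any prescribed colors. Then the remaining quadrilaterals converge in law, in the Carath\'eodory sense, to those given by successive $\SLE_6$ explorations. In particular, their lengths converge in law to $(\LL_j)$, where $\infty$ records that the crossing does not exist. This is the consequence of Smirnov's theorem~\cite{Smi,CN} used in~\cite[Section~3]{SW}.

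\item[(EXP)] By~\cite[Theorems~3.1 and~3.2]{LSW}, for $L\ge1$ and $b\in[0,2]$,
\begin{equation}\label{eq:LSW1}
\E_L\big[e^{-b\LL_1};\ \LL_1<\infty\big]\asymp e^{-u(b)L}.
\end{equation}
Moreover, let $f=(g_{\tau_0}-\xi_{\tau_0})/(g_{\tau_0}(1)-\xi_{\tau_0})$ and $s=u(b)-b$. Then
\begin{equation}\label{eq:LSW2}
\E\big[f'(1)^b;\ \tau_0<\tau_1\big]=y^s\,\frac{{}_2F_1(s,s+\frac13;2s+\frac23;y)}{{}_2F_1(s,s+\frac13;2s+\frac23;1)} .
\end{equation}

\item[(NUM)] By~\cite{HS}, the expected number of open clusters joining the two sides of length $L$ of the rectangle $(0,L)\times(0,\pi)$ converges, as the mesh tends to zero, to a limit which is $\frac{\sqrt3}{4\pi}L+O(1)$ as $L\to\infty$.
\end{itemize}

\subsection{The length of the remaining region}

\begin{lemma}\label{lem:three}
Under $\PP_L[\,\cdot\,|\,\LL_1<\infty]$, we have $\LL_1/L\to3$ in probability as $L\to\infty$.
\end{lemma}

\begin{proof}
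We have $u(0)=1/3$ and $u'(0)=3$. So the lower bound follows from~\eqref{eq:LSW1} and Markov's inequality, with $b>0$ small.

For the upper bound, take $b=t/L$ in~\eqref{eq:LSW2}, with $t>0$ fixed, and divide by the case $b=0$. The ratio tends to $e^{-2t}$. Hence
\begin{equation}\label{eq:der}
-\frac1L\log f'(1)\to2\qquad\text{in conditional probability.}
\end{equation}

Let $r=\mathrm{dist}(1,\mathcal K_{\tau_0})$. Apply Koebe's $1/4$ theorem to the reflection of $f$ in the disc of radius $r$ around $1$. It shows that $f$ maps the remaining part of $[z,1]$ onto an interval of length at least $rf'(1)/4$. The other end is mapped onto $(-\infty,0]$. Therefore
\begin{equation}\label{eq:koebe}
\LL_1\le-\log f'(1)-\log r+O(1).
\end{equation}

It remains to bound $r$ from below. Fix $\varepsilon>0$ and put $r_0=y^{1+\varepsilon}$. Suppose that the curve first comes within distance $r_0$ of $1$ at a time $t\le\tau_0<\tau_1$. The boundary arc from the tip to $1$ is then separated from $\infty$ by a segment of length $r_0$ ending at $1$. Comparing harmonic measures from $\infty$ gives $g_t(1)-\xi_t\lesssim r_0$, while $g_t(1)-g_t(0)\ge1$. By the Markov property and~\eqref{eq:LSW2} with $b=0$,
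\[
\PP[r\le r_0,\ \tau_0<\tau_1]\lesssim r_0^{1/3}=o\big(\PP[\tau_0<\tau_1]\big).
\]
Together with~\eqref{eq:der} and~\eqref{eq:koebe}, this shows that $\LL_1\le(3+2\varepsilon)L$ with conditional probability tending to one.
\end{proof}

\begin{lemma}\label{lem:seven}
We have $\PP_T[\LL_3<\infty]\asymp e^{-2T}$. Under $\PP_T[\,\cdot\,|\,\LL_3<\infty]$, we have $\LL_3/T\to7$ in probability as $T\to\infty$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:LSW1} three times. For $|t|\le1/3$, we get
\[
\E_T\big[e^{-t\LL_2};\ \LL_3<\infty\big]\asymp\E_T\big[e^{-(1/3+t)\LL_2};\ \LL_2<\infty\big]\asymp e^{-u(u(1/3+t))T}.
\]
Since $u(1/3)=1$ and $u(1)=2$, the case $t=0$ gives the first claim. Markov's inequality, with small $t$ of both signs, shows that
\[
\LL_2/T\to u'(1)\,u'(1/3)=\tfrac75\cdot\tfrac53=\tfrac73
\]
in conditional probability. Lemma~\ref{lem:three}, applied to the last step, gives $\LL_3/\LL_2\to3$.
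\end{proof}

\subsection{The number of interfaces}

Consider a lattice quadrilateral whose length tends to $L$, and its \emph{transversal} crossings, which join the two sides that are not ends. Let $Z$ be the maximal number of successive transversal crossings of alternating colors, starting with an open one. By (LIM), applied with the roles of the sides exchanged, $Z$ converges in law to a variable $Z(L)$ whose law depends only on $L$.

\begin{lemma}\label{lem:Z}
We have $Z(L)/L\to\sqrt3/(2\pi)$ in probability as $L\to\infty$.
\end{lemma}

\begin{proof}
We use straight rectangles. The number of open transversal clusters differs from $Z/2$ by at most one. It has an exponential tail, uniformly in the mesh, by RSW and the BK inequality. So (NUM) gives $\E[Z(L)]=\frac{\sqrt3}{2\pi}L+O(1)$.

By color switching, $Z$ has the same law as the maximal number of disjoint open transversal crossings. Hence $Z(L)$ stochastically dominates a sum of $\lfloor L/L_0\rfloor$ independent copies of $Z(L_0)$. Taking $L_0$ large, the law of large numbers shows that $Z(L)/L\ge\sqrt3/(2\pi)-\varepsilon$ with probability tending to one, for each $\varepsilon>0$. Since $Z(L)/L$ is non-negative and its mean converges to $\sqrt3/(2\pi)$, the claim follows.
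\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Given $\gamma_1,\gamma_2,\gamma_3$, the configuration in $Q$ is critical percolation. If $Z$ is the above count in $Q$, then $|Y^+-Z/2|\le1$.

Fix $T$ and let $m\to\infty$. By (LIM), $\PP[\LE]$ converges to $\PP_T[\LL_3<\infty]$, and the conditional law of $Z$ given $\LE$ converges to that of $Z(\LL_3)$ given $\LL_3<\infty$. Now let $T\to\infty$. By Lemmas~\ref{lem:seven} and~\ref{lem:Z},
\[
\frac{Z(\LL_3)}{2T}\to\frac12\cdot\frac{\sqrt3}{2\pi}\cdot7=\frac\sigma2
\]
in conditional probability. Since $\PP_T[\LL_3<\infty]\asymp e^{-2T}$, this proves the proposition.
\end{proof}

\end{document}
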